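# A short proof of the correspondence between PQ-trees and module trees of Robinson spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Chepoi, Naves and Préa showed how the PQ-tree and the module tree of a Robinson space translate into each other, and that both can be built in time O(n²). We give a short, self-contained proof with the same time bounds. The correspondence follows from one lemma about the modules inside a Q-node. The same lemma shows that a single lexicographic search, followed by partition refinement, builds the PQ-tree.

## 1. The theorem

### Definitions

Let X be a set of n points, and let d be a symmetric nonnegative function on X² with d(x,x) = 0. A linear order is *compatible* if x < y < z implies d(x,z) ≥ max{d(x,y), d(y,z)}. Equivalently,

$$w\le x\le y\le z\quad\Longrightarrow\quad d(x,y)\le d(w,z).\tag{R}$$

The space (X,d) is *Robinson* if it has a compatible order. Restrictions and reversals of compatible orders are compatible. The two *ends* (first and last points) of a compatible order realize the diameter. A *block* is a nonempty set that is an interval in every compatible order.

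A *module* (an "mmodule" in [1]) is a nonempty set M such that d(w,·) is constant on M for each w ∉ M. Disjoint modules M, M′ are at a constant distance d(M,M′). A subset of a module N is a module of X if and only if it is a module of the subspace N.

Our trees are rooted, their leaves are the points of X, and inner nodes have at least two children. We identify a node with its set of leaves. Unions of children are always nonempty.

- The **PQ-tree** $T_{PQ}$ has P-nodes and Q-nodes. A Q-node has at least three children, given in sequence. The compatible orders are exactly the leaf orders obtained by permuting the children of P-nodes and reversing the sequences at Q-nodes.
- The **module tree** $T_M$ has ∩-nodes and ∪-nodes. A ∪-node has at least three children. The modules are exactly the nodes and the unions of children of a ∩-node.

Both trees are classical and are unique up to the permitted rearrangements of children. Their nodes are the blocks, respectively the modules, that are nested with or disjoint from every other one. Their existence is reproved below.

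We also use the following terms from [1].

- A child A of a Q-node N is an *apex* if d takes a single value δ on A × (N∖A). Then N is *conical*. The apex is *split* if it has a partition into two nonempty parts with all cross distances equal to δ.
- Distinct children of a ∩-node are all at the same distance δ, since unions of children are modules. A child of diameter greater than δ is *large*, and its parent is *special*.

Reading or comparing distances takes constant time.

### Statement

**Theorem** (Carmona, Chepoi, Naves and Préa [1]). *Let (X,d) be a Robinson space on n points.*

**(1)** *The nodes of $T_{PQ}$ are exactly the sets that are both modules and blocks.*

**(2)** *A Q-node has at most one apex, and $T_M$ is obtained from $T_{PQ}$ by the following rules.*

- *P-nodes become ∩-nodes, and non-conical Q-nodes become ∪-nodes.*
- *A conical Q-node N with apex A becomes a ∩-node. Its children other than A are gathered under a new child L = N∖A, which is a ∩-node if it has two children and a ∪-node otherwise.*
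- *If A is split, it is deleted and its children are attached to N.*

*The new nodes L are exactly the large children. So the two trees have the same nodes, apart from split apexes and large children. On the common nodes, the types P, non-conical Q and conical Q correspond to non-special ∩, ∪ and special ∩, respectively.*

**(3)** *$T_M$ can be computed from $T_{PQ}$ in time O(n). Conversely, $T_{PQ}$ can be computed from $T_M$ in time O(n), given a compatible order of the children of each ∪-node.*

**(4)** *Both trees, including the sequences at Q-nodes, can be computed from d in time O(n²).*

For example, if d(a,b) = d(b,c) = 1 and d(a,c) = 2, then Q(a,b,c) becomes ∩(∩(a,c), b).

In the arXiv version of [1], part (1) is Theorem 3.7 and part (2) comprises Propositions 5.1 and 5.5. Part (3) is Theorems 5.2 and 5.4, with the same proviso about ordering children. Part (4) gives the bounds of Theorems 6.17 and 7.9.

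### Previous work

The only proof of the correspondence that I know is the one in [1]. It takes the existence of both trees from earlier work [2, 3]. It then studies the graphs of pairs at distance different from δ, and analyses their components of large diameter by a parity argument on paths.

For (4), the paper [1] builds $T_M$ from the dendrogram of the subdominant ultrametric. It builds $T_{PQ}$ by a separate algorithm, based on copoints and proximity orders, whose subroutines and analysis come from the quadratic recognition algorithm of [2]. Earlier quadratic algorithms are due to Ehrenfeucht, Gabow, McConnell and Sullivan [4] for $T_M$, and to Préa and Fortin [5] for $T_{PQ}$. The latter calls the Booth–Lueker algorithm [3].

Laurent and Seminaroti [6] introduced Similarity-First Search. Using a theory of paths avoiding a vertex, they proved that its last point is an end of a compatible order. Their recognition algorithm runs the search up to n − 1 times.

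### What is new

The theorem is not new. The contribution is a proof that needs none of this machinery.

- **A direct determination of all modules** (Lemma 3). In [1] the list of modules, Lemma 7.4, is a consequence of the correspondence. Here it comes from one reversal and one chain of inequalities, and the correspondence is read off from it.
- **One three-step algorithm for (4).** It runs Similarity-First Search once. The end-point theorem of [6] gets a proof of a few lines (Lemma 5).

The auxiliary results of [1] on dendrograms and copoints are bypassed rather than reproved.

Several ingredients are borrowed, although all are proved here.

- Ordered partition refinement is standard [7, 8, 9]. Charging its cost to separated pairs follows [2].
- Reordering a module that is an interval is used in [1]. Test (∗) in Section 4 is a form of the "admissible holes" of [2].
- Proposition 2(Q) adapts the fact that a connected unit interval graph has an essentially unique ordering [10].
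- Reusing one lexicographic search inside all modules is an idea from transitive orientation [8].

## 2. The PQ-tree

**Lemma 1.** *Let M be a module of a Robinson space with a fixed compatible order.*

*(a) The smallest interval containing M is a module.*

*(b) If M is an interval, then d(w,M) ≥ diam M for all w ∉ M. Moreover, replacing the order on M by any compatible order of M keeps the whole order compatible.*

*Proof.* (a) For w outside the interval, d(w,·) is monotone on the interval and takes equal values at its two ends.

(b) The inequality follows from (R). For the replacement, only triples with x, y ∈ M and w ∉ M need checking. In such a triple w is not in the middle, and d(w,x) = d(w,y) ≥ d(x,y). ∎

An order *respects* an ordered partition $(B_1,\dots,B_k)$ if $B_1<\dots<B_k$. To *divide* a class B by a point w ∉ B, replace B by the level sets of d(w,·) on B, placing those at smaller distance nearer to the class of w. By (R), a compatible order that respected the partition still respects it.

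The procedure **Refine** performs divisions until none changes the partition, that is, until all classes are modules. It is implemented in Section 5.

For N ⊆ X, let G(N) be the graph on N that joins distinct points at distance less than diam N.

**Proposition 2.** *Let N ⊆ X have at least two points, and let D = diam N.*

**(P)** *If G(N) is disconnected, its components are modules of N. The compatible orders of N are the concatenations, in any sequence, of compatible orders of the components.*

**(Q)** *If G(N) is connected, let a be an end of some compatible order of N, and put*

$$F=\{x\in N: d(a,x)=D\},\qquad (B_1,\dots,B_k)=\mathrm{Refine}(N\setminus F,\ F).$$

*Then k ≥ 3. The compatible orders of N are the concatenations of compatible orders of $B_1,\dots,B_k$, in this sequence or its reverse.*

*Proof.* By (R), in a compatible order the interval spanned by an edge of G(N) is a clique. Hence components are intervals, and consecutive points of a component are adjacent. All distances between components equal the maximum value D, and (P) follows.

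In case (Q) we have D > 0, so a ∉ F. In a compatible order starting at a, the set F is a nonempty final segment, so it induces a connected subgraph.

Now take *any* compatible order. No point of F is adjacent to a, so no edge within F passes over a. Thus F lies on one side of a, and by (R) it is an initial or a final segment. The order or its reverse therefore respects (N∖F, F), and hence $(B_1,\dots,B_k)$. Conversely, starting from one such order, Lemma 1(b) lets us choose any compatible order on each module $B_i$.

If k were 2, then $d(B_1,B_2)$ would be the distance D between the ends, and G(N) would be disconnected. ∎

Apply Proposition 2 recursively, starting from X. This constructs $T_{PQ}$ and shows that every node is a module and a block. Until Section 4, "node" means a node of $T_{PQ}$ unless stated otherwise. The construction gives the following fact at once.

> **(C)** If a node N is partitioned into two nonempty parts with all cross distances at least diam N, then N is a P-node and both parts are unions of its children.

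An apex at distance δ from its siblings has diameter at most δ, by Lemma 1(b). So by (C), it is split if and only if it is a P-node of diameter δ.

## 3. The modules: proof of (1) and (2)

**Lemma 3.** *Let N be a Q-node with a fixed compatible order, and let M ⊆ N be a module that meets at least two children of N.*

*(a) M contains both ends of N.*

*(b) If M ≠ N, then N∖M is an apex of N or a union of children of a split apex of N.*

*Proof.* (a) Let H be the smallest interval containing M. By Lemma 1, reversing H gives a compatible order. This reversal exchanges two points in different children, so it reverses the whole sequence of children. It therefore moves both ends a < b of N. Hence H = N, and a, b ∈ M.

(b) Let U = N∖M. For y ≤ y′ in U, (R) and the fact that M is a module give

$$d(a,y)\le d(a,y')=d(b,y')\le d(b,y)=d(a,y).$$

So d takes a single value δ on U × M, and U is a module too. Since U misses the ends, (a) shows that it lies in a single child A. As A is a module and N∖A ⊆ M, all distances between A and N∖A equal δ. Thus A is an apex.

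If U ≠ A, the partition (U, A∖U) shows that A is split. Since diam A ≤ δ, (C) shows that U is a union of children of A. ∎

**Corollary 4.** *The modules are exactly the following sets:*

*(i) the nodes;*

*(ii) the unions of children of a P-node N;*

*(iii) the sets N∖U, where N is a Q-node and U is an apex of N or a union of children of a split apex of N.*

*Proof.* A set in (ii) or (iii) is at constant distance from the rest of the module N, so it is a module.

Conversely, let M be a module that is not a node, and let N be the lowest node containing it. Then M meets at least two children of N. If N is a Q-node, apply Lemma 3. If N is a P-node, each y ∈ N∖M is at distance diam N from some point of M, and hence from all of M. Apply (C). ∎

**Proof of (1).** Nodes are modules and blocks, so it remains to see that no other module is a block. A set in (ii) that is not a node can be broken up by permuting the children of N. A set in (iii) contains both ends of N but is not N, so it is not an interval. ∎

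**Proof of (2).** If A is an apex of N, then N∖A is a module meeting at least two children. By Lemma 3(a), A is neither the first nor the last child. Two apexes A, A′ would share the value δ = d(A,A′). Then A ∪ A′ would be a module that meets two children and misses the ends, contradicting Lemma 3(a). So the apex is unique.

Consider the tree produced by the rules. Its nodes and the unions of children of its ∩-nodes are exactly the sets of Corollary 4. To see this, it suffices to look at a conical node N with apex A.

- The unions of children that include L are N and the sets (iii).
- If A is not split, the only other union is A. If A is split, the other unions are the unions of children of the deleted P-node A.
- If L is a ∩-node, it has two children and contributes no further sets.

So this tree is $T_M$.

It remains to identify the large children. At a former P-node, and at a node L with two children, the distance between children is the diameter of the node, so no child is large. At a conical node N, the subsets of A have diameter at most δ. On the other hand diam L = diam N > δ, because L contains both ends of N and G(N) is connected. So L is the unique large child of N. ∎

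## 4. The translations: proof of (3)

Each tree has fewer than 2n nodes. Store one representative point in each node. The distance between two disjoint nodes can then be read in constant time.

**From $T_{PQ}$ to $T_M$.** Let a Q-node have children $B_1,\dots,B_k$. By (R), a child $B_i$ with 1 < i < k is an apex if and only if

$$d(B_1,B_i)=d(B_{i-1},B_i)=d(B_i,B_{i+1})=d(B_i,B_k).$$

It is split if and only if it is a P-node whose children are at this same distance. So the rules of (2) can be applied in time O(n).

**From $T_M$ to $T_{PQ}$.** The representatives of the children of a ∪-node form a Robinson space with at least three points. Its only modules are the singletons and the whole space, so its PQ-tree is a single Q-node. Hence the given order of these children is, up to reversal, their order in $T_{PQ}$.

The diameter of a ∪-node is therefore the distance between its first and last children. The diameter of a ∩-node is the maximum of the distance between its children and their diameters. One bottom-up pass thus finds all diameters and all large children.

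Now undo the rules of (2). Let N be a special node with large child L and with distance δ between its children. If L has just one sibling, that sibling is the apex. Otherwise the apex is a new P-node whose children are the siblings of L.

It remains to insert the apex among the children $C_1,\dots,C_\ell$ of L. Let $c_i$ represent $C_i$. If the correct position is between $C_j$ and $C_{j+1}$, then (R) gives

$$\max\{d(c_1,c_j),\ d(c_{j+1},c_\ell)\}\ \le\ \delta\ \le\ d(c_j,c_{j+1}).\tag{$*$}$$

Only one index satisfies (∗). Suppose that j < j′ both do, so that ℓ ≥ 3 and L is a ∪-node. For h ≤ j < i ≤ j′ we get

$$\delta\le d(c_j,c_{j+1})\le d(c_h,c_i)\le d(c_1,c_{j'})\le\delta .$$

Symmetrically, $d(c_i,c_h)=\delta$ for j < i ≤ j′ < h. Hence $L\setminus(C_{j+1}\cup\dots\cup C_{j'})$ is a module. It consists of at least two, but not all, children of a ∪-node, which is impossible.

So a scan finds the position in time O(ℓ), and the total time is O(n). ∎

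## 5. The construction: proof of (4)

By (3) it suffices to build $T_{PQ}$, and we follow Proposition 2. At each node N we need the components of G(N) and an end of a compatible order. One preliminary search supplies both, for all nodes.

### The search

This is Similarity-First Search [6]. Start with the single class X. Repeatedly remove a point w from the first nonempty class, output it, and divide every remaining class by w, with smaller distances first. Let ≺ be the output order.

Two points not yet output stay in one class until an output point distinguishes them, and then the nearer one goes first. Points of a module are never distinguished from outside it. This gives the following property.

> **(Lex)** Let $v_1\prec\dots\prec v_m$ be the points of a module, and let 1 ≤ t < m. The vectors $\varphi_t(x)=(d(v_1,x),\dots,d(v_t,x))$ are lexicographically nondecreasing as x runs through $v_{t+1},\dots,v_m$.

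**Lemma 5.** *The ≺-last point z of a node N is an end of some compatible order of N.*

*Proof.* We show that if N is a Q-node, then z lies in its first or last child. This suffices: z is ≺-last in every node on the path from N down to z, so at each of these nodes the child containing z can be placed last.

Let S be a minimal module with z ∈ S ⊆ N that meets at least two children of N. List it as $v_1\prec\dots\prec v_m=z$. Fix a compatible order of N, reversed if necessary so that $v_1<z$. Let t be least with $v_{t+1}\ge z$. Then

$$v_1,\dots,v_t\ <\ z\ \le\ v_{t+1},$$

so $\varphi_t(z)\le\varphi_t(v_{t+1})$ in every coordinate, by (R). By (Lex), $\varphi_t$ is therefore constant on $S'=\{v_{t+1},\dots,v_m\}$. Thus S′ is a smaller module containing z, and by minimality it lies in one child of N.

By Lemma 3(a), S contains the last point b of the compatible order. Since b ≥ z, we have b ∈ S′. So z lies in the last child. ∎

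Put μ(v) = min{d(w,v) : w ∈ X, w ≺ v}, with min ∅ = ∞.

**Lemma 6.** *List an inner node N as $v_1\prec\dots\prec v_m$, and let D = diam N. Cutting the list just before each point v with μ(v) ≥ D gives the components of G(N).*

*Proof.* Points outside N are at distance at least D from N, by Lemma 1(b). So μ(v) ≥ D says exactly that v has no ≺-earlier neighbour in G(N). In particular, the first point of every component starts a piece.

If we cut between $v_t$ and $v_{t+1}$, then $\varphi_t(v_{t+1})=(D,\dots,D)$. By (Lex), all later points of N have this same vector, so no edge crosses the cut. Hence each piece is a union of components. Since every component starts a piece, each piece is a single component. ∎

### The algorithm

Compute ≺ and μ once. Then, starting with N = X, process each node N with at least two points as follows.

1. List N in the order ≺. Let a be its last point, and let D = max{d(a,x) : x ∈ N}.
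2. Cut the list before each v with μ(v) ≥ D. If there are at least two pieces, make N a P-node with these pieces as children.
3. Otherwise make N a Q-node with children Refine(N∖F, F), where F = {x ∈ N : d(a,x) = D}.

By Lemma 5, a is an end of a compatible order of N, so D = diam N. By Lemma 6 and Proposition 2, the algorithm builds $T_{PQ}$.

### Running time

Dividing a class B into r classes, by insertion into a sorted list of distinct values, takes time O(r|B|). It separates each point of B from at least r − 1 others. So a division costs O(|B|), plus O(1) for each newly separated pair. The search therefore takes time O(n²), as does computing μ.

To run Refine, let each class keep a list of the outside points by which it has yet to be divided, each tagged "left" or "right". A step removes a point from a list and divides that class by it. One resulting class takes over the list, the others receive copies, and each adds the points of its new siblings. When all lists are empty, all classes are modules.

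Each list entry is eventually used in one division, which pays for creating it. An ordered pair (w,x) is examined in at most one division, and only if w and x end in different classes. So Refine at N costs O(1) for each pair of points in different children of N. Each pair of points is counted at only one node, so all calls together cost O(n²).

The remaining work is O(n) at each of fewer than n inner nodes. This proves (4) and completes the proof of the theorem. ∎

**Remark.** The bound is optimal. If all distances between distinct points equal 2, then lowering any one of them to 1 gives a Robinson space with different trees, so every distance must be read.

The algorithm also recognizes Robinson spaces. On an arbitrary dissimilarity each N is still properly partitioned: step 2 does this if D = 0, and otherwise ∅ ≠ F ≠ N. The time bound is unchanged. It then suffices to test, in time O(n²), whether the resulting leaf order is compatible.
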